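\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\AEff}{\mathrm{AE}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Pv}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\mc}{\mathit{mc}}
\newcommand{\dlog}{d\log}

\title{Pass-Through and the Exact Range of the Returns to Innovation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Okumura (2026) decomposes the wedge between the social and private returns to an innovation into forgone markups and two terms of unknown sign. We find the exact range of the aggregate wedge when CES oligopolies are linked by an arbitrary constant-returns production network. Sum each return to factor-augmenting innovation over all producers, and let $\bar\rho$ be their mean pass-through. The ratio of social to private returns, divided by the aggregate markup, lies between $1/(2-\bar\rho)$ and $1$ under quantity competition, and between $1$ and $\min\{2-\bar\rho,\,3/(3-2\bar\rho)\}$ under price competition. None of the four bounds can be improved at any $\bar\rho$. We also compute the wedge of a single process innovation of any size. Without spillovers, the best uniform R\&D policy is a tax under quantity competition and a subsidy of at most one third under price competition.
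\end{abstract}

\section{Introduction}

A firm that lowers its cost keeps part of the gain, passes part of it to its buyers, and takes business from its rivals. With markups, all three effects matter for welfare at first order, and they spread along supply chains. \citet{Okumura2026} organizes them for a general network of producers that choose their markups. By Theorem~1 of that paper, the social return $dW_i$ and the private return $d\pi_i$ to a marginal innovation by producer $i$ satisfy, in the absence of spillovers,
\begin{equation}
dW_i-d\pi_i=(\T_i-\Pv_i)+\AEff_i-\IP_i .
\label{eq:source}
\end{equation}
The first term is the appropriability gap, the excess of the technology effect $\T_i$ over the cost saving $\Pv_i$. The second is the change in allocative efficiency. The third, the induced price term, is the effect of other agents' responses on the innovator's profit. The last two can have either sign, so the identity does not say whether firms are paid too much or too little for innovating, or by how much. This paper asks which answers are possible.

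We keep arbitrary input--output linkages and any number of factors. We add constant returns and the market structure of \citet{AtkesonBurstein2008}, in which each industry consists of many CES oligopolies. This is the structure of Okumura's application, with markets that are small in their industries. The number of firms, their shares, and the elasticities may differ across markets. No firm needs to be small in its market.

Theorem~\ref{thm:main} gives the answer in terms of two statistics, the aggregate markup $\bar\mu$ and the mean own-cost pass-through $\bar\rho$. Let $\R$ be the ratio of social to private returns to factor-augmenting innovation, each summed over all producers. Then
\begin{align*}
\frac{1}{2-\bar\rho}\ \le\ \frac{\R}{\bar\mu}\ &\le\ 1 &&\text{under quantity competition,}\\
1\ \le\ \frac{\R}{\bar\mu}\ &\le\ \min\Bigl\{2-\bar\rho,\ \frac{3}{3-2\bar\rho}\Bigr\} &&\text{under price competition.}
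\end{align*}
For every $\bar\rho\in(0,1)$, every value strictly between the bounds occurs in some economy. Without information on pass-through, the best bounds are $1/2$ and $1$ in the first case and $1$ and $3/2$ in the second. A dollar of factors drawn proportionally into R\&D costs society $\bar\mu$ dollars. Conduct alone therefore decides whether the aggregate incentive to innovate is too strong or too weak.

The argument has an easy half and a harder half. If all producers use factors one percent more efficiently, output rises by one percent and nothing is reallocated. First-order effects add, so the changes in allocative efficiency caused by the separate innovations cancel. Private returns cannot be summed in this way, because each innovator evaluates its innovation against rivals that do not innovate. Nor can the induced price terms be signed one by one. Under quantity competition, a dominant firm may expand when a small rival becomes more productive, and the small firm then earns only a fraction of its cost saving. We group the effect of $k$'s response on $i$ with the effect of $i$'s response on $k$. Each such pair has a definite sign, and under price competition a symmetrization bounds its size.

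The remaining results build on this one. For Hicks-neutral innovations in a one-factor network, $\R$ is multiplied by an explicit factor that depends on the substitution between labor and intermediate inputs (Proposition~\ref{prop:chains}). Both signs can be reversed once CES demand is dropped, so they are not available at the generality of~\eqref{eq:source} (Proposition~\ref{prop:limits}). For a single innovator, we find the exact range of the induced price term at every market share (Corollary~\ref{cor:size}) and an exact formula for the wedge of a process innovation of any size (Theorem~\ref{thm:large}). Finally, the bounds carry over to the optimal uniform R\&D subsidy, with the response of the equilibrium to the subsidy taken into account (Proposition~\ref{prop:policy}).

\subsection{Related literature}

The closest work is \citet{Okumura2026}, which builds on \citet{BaqaeeFarhi2020}. Besides~\eqref{eq:source}, it shows that the induced price term is negligible for a vanishing innovator, gives closed forms for labor-only Cournot economies, and computes the terms for U.S. firms. Its Corollary~9 shows that the mean appropriability gap equals the premium on the factors used in R\&D. Our Lemma~\ref{lem:social} applies the scaling argument of that corollary to technology, and \citet{EdmondMidriganXu2023} likewise separate the aggregate markup from markup dispersion. What we add is the sign and the exact range of the aggregate wedge, and results that require neither a small innovator nor a small innovation.

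The idea that strategic effects encourage cost reduction under quantity competition and discourage it under price competition is due to \citet{BranderSpencer1983}, \citet{FudenbergTirole1984}, and \citet{BulowGeanakoplosKlemperer1985}. \citet{Qiu1997} and \citet{LeahyNeary1997} develop its welfare implications, and \citet{Vavra2002} and \citet{HattoriTanaka2019} study dynamic versions. The usual argument signs each firm's strategic effect through strategic substitutability or complementarity. Quantities in an asymmetric CES market need not be strategic substitutes, and we show that the sum has the usual sign regardless.

Our comparative statics within a market are those of \citet{Grassi2018} and \citet{BursteinCarvalhoGrassi2025}. The use of pass-through as a statistic for incidence follows \citet{WeylFabinger2013}, and \citet{Koh2026} gives recent approximations of pass-through matrices. Theorem~\ref{thm:large} combines two established methods. One integrates the effect on buyers and rivals along a path of equilibria, as \citet{FarrellShapiro1990} and \citet{NockeSchutz2018} do for mergers in partial equilibrium. The other values a small project at shadow prices \citep{DrezeStern1987}.

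Section~\ref{sec:environment} describes the economy and Section~\ref{sec:main} establishes the range of the aggregate ratio. Section~\ref{sec:single} treats single innovators, Section~\ref{sec:policy} treats R\&D policy, and Section~\ref{sec:conclusion} concludes. Proofs not given in the text are in the Appendix.

\section{Environment}\label{sec:environment}

\paragraph{Production and markets.} There are $N$ industries and $F$ factors, with fixed supplies $\bm L$ and prices $\bm w$. The good of industry $n$ is a competitively assembled CES aggregate, with elasticity $\eta_n\ge1$, of the outputs of a unit continuum of markets. The output of market $m$ is a CES aggregate, with elasticity $\theta_m>\eta_n$, of the goods of finitely many strategic producers and of a fringe of identical negligible producers. Either group may be empty, but we exclude a lone producer with $\eta_n=1$, which has no optimal price. Markets are of finitely many types.

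Producer $k$ in industry $n$ uses industry goods $\bm x_k$ and factors $\bm l_k$ to make
\[
y_k=A_k\,G_n(\bm x_k,Z_k\bm l_k),
\]
where $G_n$ has constant returns. The Hicks-neutral productivities $A_k>0$ are arbitrary, and the factor efficiencies $Z_k$ initially equal one. The producers of an industry therefore have a common share $\alpha_n$ of factors in cost.

Within a market we drop the subscripts of $\theta$ and $\eta$. If the industry has price $p_n$ and sales $X_n$, a market with price index $P$ has sales $X=X_n(P/p_n)^{1-\eta}$, and strategic producer $k$ has the share $s_k=(p_k/P)^{1-\theta}$. The fringe has the index $0$ and the total share $s_0$. Unless a market is specified, $\sum_i$ sums over the producers of each market, fringe included, and integrates over all markets.

\paragraph{Household.} The household receives all income. Welfare is $W=U(\bm c)$, where $U$ is homogeneous of degree one in the industry goods. A unit of utility is the numeraire, so $W$ equals final expenditure $E$.

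\begin{assumption}[Optimizing producers]\label{ass:conduct}
Producers minimize cost at given input prices and take industry prices and sales as given. In each market they play a Nash equilibrium in quantities or in prices. The markup of price over marginal cost $\mc_k$ is thus $\mu_k=\varepsilon_k/(\varepsilon_k-1)$, where $\varepsilon_0=\theta$ and, for strategic producers,
\[
\frac1{\varepsilon_k}=\frac{1-s_k}{\theta}+\frac{s_k}{\eta}\quad\text{(quantities)},
\qquad
\varepsilon_k=\theta(1-s_k)+\eta s_k\quad\text{(prices)}.
\]
\end{assumption}

Shares solve $s_k\mu_k^{\theta-1}=(P/\mc_k)^{\theta-1}$, whose left side increases with $s_k$. Every share therefore increases with $P$, and $\sum_ks_k=1$ determines a unique market equilibrium, which is smooth in marginal costs.

Let $\xi$ collect industry prices and outputs, factor prices, and $E$. It solves finitely many equations: the industry price indices, market clearing for goods and factors, and the choice of numeraire. A market with technologies $\tau$ contributes to them a vector $h(\xi,\tau)$, made of its term in the industry price index and its input purchases. Only the integral of $h$ over markets matters.

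\begin{assumption}[Regularity]\label{ass:regular}
The unit cost functions of $U$ and of each $G_n$ are twice continuously differentiable. At the equilibrium, prices and outputs are positive, the supply chain of every good uses some factor, and the Jacobian of the equations for $\xi$ is nonsingular.
\end{assumption}

\paragraph{Innovation.} An innovation by producer $i$ changes the technologies of its market from $\tau$ to $\tau'$. A process innovation raises $A_i$, and a factor-augmenting innovation raises $Z_i$. One market does not move $\xi$, so the private return $\Delta\pi_i$ is the change in $i$'s equilibrium profit at given $\xi$. The social return $\Delta W_i$, in the same units, is the derivative of welfare with respect to the mass of markets in which the innovation is made, at zero mass. For marginal innovations we write $d\pi_i$ and $dW_i$. The returns of a fringe are the totals over its members, each innovating alone.

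By the implicit function theorem, $\Delta W_i=\bm\omega^\top[h(\xi,\tau')-h(\xi,\tau)]$ for a vector $\bm\omega$ that does not depend on the innovation. A marginal change in the technologies of all markets changes welfare by $\bm\omega^\top\!\int h_\tau\,d\tau\,dm$, with the same vector. Hence $\sum_idW_i$ is the welfare effect of making all the marginal innovations at once.

\paragraph{Benchmarks.} Let $\bm\beta$ be the vector of final expenditure shares and $\widetilde\Omega$ the matrix of the shares of industry goods in industries' costs. The Domar weights are $\lambda_n=X_n/E$ and $\tilde{\bm\lambda}^\top=\bm\beta^\top(I-\widetilde\Omega)^{-1}$. For an innovator in industry $n$, the terms of~\eqref{eq:source} are
\begin{align*}
\Pv_i&=\mc_iy_i\,(\dlog A_i+\alpha_n\,\dlog Z_i), & \IP_i&=d\pi_i-\Pv_i,\\
\T_i&=\mu_i(\tilde\lambda_n/\lambda_n)\,\Pv_i, & \AEff_i&=dW_i-\T_i .
\end{align*}
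These are the objects of \citet[Theorem~1 and Proposition~OA.1]{Okumura2026}, and we take the four equations as definitions.

\paragraph{Pass-through.} Let $\zeta_k$ be the elasticity of a strategic producer's markup with respect to its share, and let $\zeta_0=0$. With $\kappa=1/\eta-1/\theta$,
\[
\zeta_k=\kappa\mu_ks_k\quad\text{(quantities)},
\qquad
\zeta_k=\frac{(\theta-\eta)s_k}{\varepsilon_k(\varepsilon_k-1)}\quad\text{(prices)}.
\]
Both increase with $s_k$. The own-cost pass-through, the elasticity of a producer's price with respect to its marginal cost when only its own markup responds, is
\[
\rho_k=\frac{1}{1+(\theta-1)(1-s_k)\zeta_k}\in(0,1].
\]

\begin{definition}[Aggregate statistics]
The aggregate markup is $\bar\mu=E/\bm w^\top\bm L$, and $\bar\rho$ is the mean of the $\rho_i$ weighted by factor payments. For the innovations $\dlog Z_i=1$, let
\[
\R=\frac{\sum_idW_i}{\sum_id\pi_i},
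\qquad
\iota=\frac{\sum_i\IP_i}{\sum_i\Pv_i}.
\]
\end{definition}

With the R\&D technology of Section~\ref{sec:policy}, a producer's R\&D spending is proportional to $d\pi_i$, so $\R$ is the R\&D-weighted mean of the ratios $dW_i/d\pi_i$.

\section{Private and Social Returns}\label{sec:main}

This section computes the two returns (Section~\ref{sec:lemmas}) and finds the range of their ratio (Section~\ref{sec:range}). It then extends the result to process innovations (Section~\ref{sec:chains}) and shows why demand must be restricted (Section~\ref{sec:limits}).

\subsection{The two returns}\label{sec:lemmas}

\begin{lemma}[Social returns]\label{lem:social}
For the innovations $\dlog Z_i=1$,
\[
\sum_idW_i=\sum_i\T_i=E=\bar\mu\sum_i\Pv_i,
\qquad\text{and hence}\qquad
\sum_i\AEff_i=0 .
\]
\end{lemma}

\begin{proof}
Multiply every $Z_k$ by $z$. Keep goods prices and factor employments fixed, and multiply factor prices, $E$, and all quantities of goods by $z$. The price of an efficiency unit of each factor is unchanged, so marginal costs, shares, and markups are unchanged. By constant returns and homotheticity, all choices remain optimal and all markets clear. For $z$ near one this is the locally unique equilibrium, so $\sum_idW_i=E$.

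Next, $\Pv_i=\bm w^\top\bm l_i$, so $\sum_i\Pv_i=E/\bar\mu$. The terms $\mu_i\Pv_i$ of industry $n$ sum to $\alpha_nX_n$, so $\sum_i\T_i=E\,\tilde{\bm\lambda}^\top\bm\alpha$. This equals $E$ because $\bm\alpha=(I-\widetilde\Omega)\bm1$.
\end{proof}

For the private return, fix a market and define
\[
u_k=\frac{s_k}{1+(\theta-1)\zeta_k},
\qquad
S=\sum_ku_k,
\]
where the sum includes $u_0=s_0$. A member of the fringe moves no price but its own, so $\IP_0=0$ by the envelope theorem.

\begin{lemma}[Private returns]\label{lem:private}
Let the log marginal cost of strategic producer $i$ fall by one unit at the margin. Then $\dlog P=-u_i/S$, and for $k\ne i$,
\begin{equation}
s_k\,\dlog p_k=(s_k-u_k)\,\dlog P,
\qquad
s_k\,\dlog y_k=(\theta u_k-\eta s_k)\,\dlog P .
\label{eq:rivals}
\end{equation}
The cost saving is $\Pv_i=Xs_i/\mu_i$, and
\begin{align}
\IP_i&=X\,\frac{\kappa s_iu_i}{S}\sum_{k\ne i}(\theta u_k-\eta s_k)&&\text{under quantity competition,}\label{eq:ipq}\\
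\IP_i&=-X\,\frac{(\theta-\eta)s_iu_i}{\varepsilon_iS}\sum_{k\ne i}(s_k-u_k)&&\text{under price competition.}\label{eq:ipp}
\end{align}
\end{lemma}

\begin{proof}
Demand gives $\dlog s_k=(1-\theta)(\dlog p_k-\dlog P)$, and pricing gives $\dlog p_k=\zeta_k\,\dlog s_k-\mathbf 1\{k=i\}$. Hence $ds_k=(\theta-1)u_k(\mathbf 1\{k=i\}+\dlog P)$. These changes sum to zero, which gives $\dlog P$. Substituting back, and using $\dlog y_k=-\theta\,\dlog p_k+(\theta-\eta)\,\dlog P$, gives~\eqref{eq:rivals}.

By the envelope theorem, $\IP_i$ is the effect of the rivals' actions on $i$'s profit at its own initial action. Under quantity competition, inverse demand has $\partial\log p_i/\partial\log y_k=-\kappa s_k$, so $\IP_i=-Xs_i\kappa\sum_{k\ne i}s_k\,\dlog y_k$. Under price competition, demand has $\partial\log y_i/\partial\log p_k=(\theta-\eta)s_k$ and profit is $Xs_i/\varepsilon_i$, so $\IP_i=(Xs_i/\varepsilon_i)(\theta-\eta)\sum_{k\ne i}s_k\,\dlog p_k$. Now apply~\eqref{eq:rivals}.
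\end{proof}

The terms $\theta u_k-\eta s_k$ in~\eqref{eq:ipq} can be negative for a large rival, so $\IP_i$ has no fixed sign under quantity competition.

\subsection{The range of the ratio}\label{sec:range}

Give each producer of market $m$, separately, the same proportional cost reduction. Let $\iota_m$ be the sum of their induced price terms divided by the sum of their cost savings, and let $\bar\rho_m$ be their cost-weighted mean pass-through.

\begin{proposition}[One market]\label{prop:market}
For any number of producers, any shares, and any $\theta>\eta\ge1$:
\begin{enumerate}
\item Under quantity competition,
\[
0\le\iota_m\le\frac{\theta-\eta}{\theta-1}\,(1-\bar\rho_m).
\]
One strategic producer facing a fringe attains the upper bound.
\item Under price competition,
\[
0\le-\iota_m\le\min\Bigl\{\frac{1-\bar\rho_m}{2-\bar\rho_m},\ \frac{2\bar\rho_m}{3},\ \frac{(\theta-1)(\theta-\eta)^2}{(\theta+\eta-2)(3\theta^2-4\theta+\eta^2)}\Bigr\}.
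\]
A symmetric duopoly attains the last bound for every $\theta$ and $\eta$.
\end{enumerate}
\end{proposition}

The proof, in Appendix~\ref{app:proofs}, is the main step toward the theorem.

\begin{theorem}[Exact range of the returns to innovation]\label{thm:main}
Under Assumptions~\ref{ass:conduct} and~\ref{ass:regular}, $\R=\bar\mu/(1+\iota)$. If all markets compete in quantities, then
\begin{equation}
\frac{1}{2-\bar\rho}\le\frac{\R}{\bar\mu}\le1 .
\label{eq:rangeq}
\end{equation}
If all markets compete in prices, then
\begin{equation}
1\le\frac{\R}{\bar\mu}\le\min\Bigl\{2-\bar\rho,\ \frac{3}{3-2\bar\rho}\Bigr\}.
\label{eq:rangep}
\end{equation}
If conduct differs across markets, $\R/\bar\mu$ lies in the union of the two intervals. Conversely, for each form of conduct, each $\bar\rho\in(0,1)$, and each number strictly between the corresponding bounds, some economy has mean pass-through $\bar\rho$ and has $\R/\bar\mu$ equal to that number.
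\end{theorem}

\begin{proof}
By definition $\sum_id\pi_i=(1+\iota)\sum_i\Pv_i$, so Lemma~\ref{lem:social} gives $\R=\bar\mu/(1+\iota)$. The innovation $\dlog Z_i=1$ lowers log marginal cost by $\alpha_n$, which is common to the producers of a market. Hence $(\bar\rho,\iota)$ is the mean of the pairs $(\bar\rho_m,\iota_m)$, weighted by the markets' factor payments. By Proposition~\ref{prop:market}, these pairs lie in
\[
\mathcal C_Q=\{(\rho,\iota):0\le\iota\le1-\rho\}
\quad\text{or}\quad
\mathcal C_P=\Bigl\{(\rho,\iota):0\le-\iota\le\min\Bigl\{\frac{1-\rho}{2-\rho},\frac{2\rho}{3}\Bigr\}\Bigr\},
\]
according to conduct, where $0\le\rho\le1$. The function $(1-\rho)/(2-\rho)$ is concave, so $\mathcal C_Q$, $\mathcal C_P$, and their union are convex. The mean therefore lies in the same set as the pairs, which gives the bounds. Appendix~\ref{app:proofs} constructs the economies for the converse.
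\end{proof}

In terms of~\eqref{eq:source}, the aggregate wedge is
\[
\sum_i(dW_i-d\pi_i)=(\bar\mu-1-\iota)\,\bm w^\top\bm L .
\]
It is at least aggregate profit under price competition and at most aggregate profit under quantity competition. Given $\bar\mu$ and the weights of the markets, it does not depend on any elasticity of substitution in $U$ or $G_n$.

To gauge magnitudes, take the aggregate markup of $1.20$ and the pass-throughs of $0.62$ and $0.87$ from the six-digit calibrations of \citet[Table~1]{Okumura2026}. The intervals for $\R$ are then $[0.87,1.20]$ under quantity competition and $[1.20,1.36]$ under price competition. The ratios computed there are $1.14$ and $1.26$. This is an illustration and not a test, since those figures cover only public firms and pool process innovations with different weights.

\subsection{Supply chains}\label{sec:chains}

The process innovation $\dlog A_i=\alpha_n$ has the same cost saving, technology effect, and private return as $\dlog Z_i=1$. Its social return can differ, because it releases a different mix of inputs.

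Suppose labor is the only factor, and $G_n$ combines it with a constant-returns bundle of intermediate goods, with local elasticity of substitution $\sigma_n\ge0$. Let $f_n$ be the share of profit in industry $n$'s sales and $l_n$ its employment. The labor income $\Psi_n$ generated along the supply chain by a dollar of its sales solves
\begin{equation}
\Psi_n=(1-f_n)\bigl[\alpha_n+(1-\alpha_n)\Psi_n^M\bigr],
\label{eq:psi}
\end{equation}
where $\Psi_n^M$ is the mean of the $\Psi_j$ weighted by its intermediate purchases. Then $\upsilon_n=(1-\alpha_n)(1-\Psi^M_n)\in[0,1)$ is the share of its cost that ends up as profit upstream.

\begin{proposition}[Process innovations]\label{prop:chains}
In this economy, the innovations $\dlog A_i=\alpha_n$ satisfy
\[
\frac{\sum_i\AEff_i}{E}=\chi\equiv\sum_n\frac{l_n}{L}\,(\sigma_n-1)\,\upsilon_n,
\qquad
\frac{\sum_idW_i}{\sum_id\pi_i}=(1+\chi)\,\R .
\]
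The bounds of Theorem~\ref{thm:main} therefore hold for them with $\bar\mu(1+\chi)$ in place of $\bar\mu$.
\end{proposition}

The correction is zero without intermediate inputs or when every $\sigma_n=1$, and it is nonpositive when labor and intermediates are complements. With one supplier and one buyer, the formula for $\chi$ is Corollary~7 of \citet{Okumura2026}.

\subsection{The role of demand}\label{sec:limits}

Lemma~\ref{lem:social} holds for any homothetic demand within markets, with the same proof. The signs in Theorem~\ref{thm:main} do not.

\begin{proposition}[Reversals]\label{prop:limits}
Consider economies of identical duopolies that use only labor.
\begin{enumerate}
\item With CES markets and $\eta$ slightly below one, quantity competition gives $\R>\bar\mu$.
\item With $\eta=2$, there is a smooth, concave, constant-returns market aggregator for which the two goods are substitutes and quantity competition gives $\R>\bar\mu$. There is another for which price competition gives $\R<\bar\mu$.
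\end{enumerate}
\end{proposition}

\section{What Holds for a Single Innovator?}\label{sec:single}

No bound in terms of $\bar\mu$ and $\bar\rho$ holds for each innovator. Take two industries with different markups that contain only fringes and use only labor, and let final demand have elasticity $\sigma$. Then $d\pi_i=\Pv_i$, and equation~(7) of \citet{Okumura2026} reads $dW_i/\Pv_i=\bar\mu+\sigma(\mu_i-\bar\mu)$. As $\sigma$ grows at given shares, this tends to $+\infty$ in one industry and to $-\infty$ in the other. This section shows that the private return still has an exact range, and that the rest of the economy enters the social return through only two numbers per industry.

\subsection{Innovators of any size}

\begin{corollary}[Range of the induced price term]\label{cor:size}
Fix $\theta$, $\eta$, the form of conduct, and the share $s_i\in(0,1)$ of a strategic producer. Over all configurations of its rivals, $\IP_i/\Pv_i$ fills a closed interval. The lower end is attained by a single strategic rival with share $1-s_i$. The upper end is attained by a fringe with that share. It equals $(1-\rho_i)(\theta-\eta)/(\theta-1)$ under quantity competition and zero under price competition.
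\end{corollary}

An innovator thus earns less than twice its cost saving under quantity competition and at most its cost saving under price competition. With $\eta=1$ and $a=1-1/\theta$, Lemma~\ref{lem:private} gives at the lower end
\[
\frac{d\pi_i}{\Pv_i}=\frac{1+2(\theta-1)s_i}{\theta}\quad\text{(quantities)},
\qquad
\frac{d\pi_i}{\Pv_i}=\frac{1-a(1-s_i)}{1-a^2s_i(1-s_i)}\quad\text{(prices)}.
\]
Both tend to $1/\theta$ as $s_i\to0$, so a small share does not by itself make the induced price term small. This is consistent with Corollary~4 of \citet{Okumura2026}, which requires a regular equilibrium once the innovator is removed.

\subsection{Innovations of any size}

As $A_i$ rises at given $\xi$, the market's price index falls, and its buyers gain $d\CS=-X\,\dlog P>0$. Rival $k$'s profit changes by $Xs_k(\dlog p_k+\dlog y_k/\varepsilon_k)$. By~\eqref{eq:rivals}, this equals $-\phi_k\,d\CS$, where
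\begin{equation}
\phi_k=s_k\Bigl(1-\frac{\eta}{\varepsilon_k}\Bigr)+u_k\Bigl(\frac{\theta}{\varepsilon_k}-1\Bigr).
\label{eq:phi}
\end{equation}

\begin{theorem}[Process innovations of any size]\label{thm:large}
Under Assumptions~\ref{ass:conduct} and~\ref{ass:regular}, there are two numbers $b_n$ and $v_n$ for each industry $n$ such that every process innovation by a strategic producer $i$ of that industry satisfies
\begin{equation}
\Delta W_i-b_n\,\Delta\pi_i=\int\Bigl(v_n-b_n\sum_{k\ne i}\phi_k\Bigr)\,d\CS ,
\label{eq:large}
\end{equation}
where the integral runs along the market equilibria from the old to the new $A_i$. At every market equilibrium:
\begin{enumerate}
\item The sum $\sum_{k\ne i}\phi_k$ lies in $[0,\,2(1-s_i)]$ under quantity competition and in $[0,\,\frac43(1-s_i)]$ under price competition. Neither $2$ nor $\frac43$ can be lowered.
\item Of two strategic producers in the market, the one with the larger share has the larger $\phi_k$.
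\end{enumerate}
\end{theorem}

The number $b_n$ is the welfare value of a dollar of the industry's inputs, and $v_n$ is the welfare value of a dollar of buyers' surplus at given market profit. With one industry that uses only labor, $b_n=\bar\mu$ and $v_n=\bar\mu-\eta(\bar\mu-1)$.

Suppose $b_n>0$. The innovator's share does not fall along the path, so the first part signs~\eqref{eq:large} from initial data. The social return is at least $b_n\Delta\pi_i$ for innovations of every size if $v_n/b_n$ is at least $2(1-s_i)$, or $\frac43(1-s_i)$ under price competition. It is below $b_n\Delta\pi_i$ for every size if $v_n<0$. By the second part, the strategic producers of a market for which $dW_i>b_n\,d\pi_i$ are exactly those above a cutoff share.

\section{R\&D Policy}\label{sec:policy}

The subsidy formula of \citet[Section~6.1]{Okumura2026} is local, since it holds the ratio of returns at its observed value. With isoelastic R\&D, a uniform subsidy leaves that ratio unchanged, and Theorem~\ref{thm:main} bounds the optimal rate.

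Before competing, producers simultaneously choose R\&D $r_k\ge0$, which their rivals observe. R\&D is measured in multiples of the bundle $\bm L$, so with $r=\sum_kr_k$ production is left with $(1-r)\bm L$. Producer $k$ pays $(1-\varsigma)\,r_k\,\bm w^\top\bm L$, where the subsidy rate $\varsigma<1$ is financed lump sum. It obtains
\[
Z_k=r_k^{\nu}\,\mathcal K_k^{\nu\psi},\qquad \nu>0,\quad\psi\ge0 .
\]
The spillover pool $\mathcal K_k>0$ is homogeneous of degree one in the economy's R\&D, and no single market affects it. Let each $G_n$ be Cobb--Douglas in a bundle of factors, with exponent $\alpha_n>0$, and a bundle of intermediates. Differences in $Z_k$ then act as differences in $A_k$, so the bounds on $\iota$ apply. We consider equilibria in which markets of one type, and members of one fringe, behave alike.

\begin{proposition}[Optimal uniform subsidy]\label{prop:policy}
Suppose that at some subsidy rate there is an equilibrium in which every $r_k$ is positive. Then at every rate $\varsigma<1$ there is an equilibrium with proportional R\&D and the same $\iota$ and $\bar\rho$. Along these equilibria, welfare has its unique maximum at
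\[
\varsigma^*=1-\frac{1+\iota}{1+\psi}.
\]
Without spillovers, $-(1-\bar\rho)\le\varsigma^*\le0$ under quantity competition, and under price competition
\[
0\le\varsigma^*\le\min\Bigl\{\frac{1-\bar\rho}{2-\bar\rho},\ \frac{2\bar\rho}{3}\Bigr\}\le\frac13 .
\]
\end{proposition}

The proposition assumes existence at one rate and does not assert uniqueness. Neither the appropriability gap nor allocative efficiency appears in $\varsigma^*$, and the rate is positive under any conduct once $\psi>1-\bar\rho$. The elasticities that \citet{Okumura2026} takes from \citet{BloomSchankermanVanReenen2013} correspond to $\psi=0.186/0.042$. In this static model, they place $\varsigma^*$ between 63 and 88 percent for every network, market structure, and form of conduct.

\section{Conclusion}\label{sec:conclusion}

We asked how far the social return to innovation can be from the private return when oligopolists choose their markups. For one innovator there is no limit. Summed over producers, the changes in allocative efficiency from factor-augmenting innovations cancel, and the appropriability gaps add up to aggregate profit. What remains is the effect of rivals' responses. Conduct determines its sign, and mean pass-through determines its exact range.

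These conclusions use more structure than the decomposition~\eqref{eq:source}, and Proposition~\ref{prop:limits} shows that some restriction on demand is unavoidable. We have not characterized all demand systems for which the signs survive, and we have not treated entry or markets large enough to move factor prices.

\appendix

\section{Proofs}\label{app:proofs}

Throughout, $a=1-1/\theta$ and $\gamma=1-\eta/\theta$. Since $\eta\ge1$, we have $0<\gamma\le a<1$ and $0<\kappa\le a$. We prove Corollary~\ref{cor:size} first, because Proposition~\ref{prop:market} uses it.

\begin{proof}[Proof of Corollary~\ref{cor:size}]
Let $S_{-i}=S-u_i$. By Lemma~\ref{lem:private}, $\IP_i/\Pv_i$ equals
\[
\frac{\zeta_i}{1+(\theta-1)\zeta_i}\cdot\frac{\theta S_{-i}-\eta(1-s_i)}{u_i+S_{-i}}
\qquad\text{or}\qquad
\frac{(\theta-\eta)u_i}{\varepsilon_i-1}\cdot\frac{S_{-i}-(1-s_i)}{u_i+S_{-i}}
\]
under quantity or price competition. Given $s_i$, both expressions depend on the rivals only through $S_{-i}$, and both increase with it. The ratio $u_k/s_k$ equals one for the fringe. For a strategic producer it is below one and decreases with $s_k$. Hence $S_{-i}$ is smallest with a single strategic rival and largest with a fringe, where it equals $1-s_i$. Dividing the share $1-s_i$ between one rival and a fringe gives all intermediate values by continuity. At $S_{-i}=1-s_i$ the second expression is zero, and the first is
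\[
\frac{(\theta-\eta)(1-s_i)\zeta_i}{1+(\theta-1)(1-s_i)\zeta_i}=\frac{\theta-\eta}{\theta-1}\,(1-\rho_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:market}]
Normalize $X=1$ and the cost reduction to one, so that $\Pv_k=s_k/\mu_k$. Sums over $i<k$ run over pairs of strategic producers.

\emph{Quantity competition.} Corollary~\ref{cor:size} gives $\IP_i\le\frac{\theta-\eta}{\theta-1}(1-\rho_i)\Pv_i$, with equality if all of $i$'s rivals belong to the fringe. Both sides are zero for the fringe and for a monopolist. Summing gives the upper bound and the case of equality.

For the lower bound, sum~\eqref{eq:ipq} over $i$. The terms with $k=0$ are nonnegative, because $\theta u_0-\eta s_0=(\theta-\eta)s_0$. The other terms form pairs. Using $s_k=u_k[1+(\theta-1)\kappa\mu_ks_k]$ and $\eta(\theta-1)\kappa=(\theta-\eta)a$, we obtain
\begin{equation}
\begin{split}
&s_iu_i(\theta u_k-\eta s_k)+s_ku_k(\theta u_i-\eta s_i)\\
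&\qquad=(\theta-\eta)\,u_iu_k\bigl[s_i(1-a\mu_is_k)+s_k(1-a\mu_ks_i)\bigr].
\end{split}
\label{eq:pair}
\end{equation}
The markup rule gives $1/\mu_i=a(1-s_i)+(1-1/\eta)s_i\ge as_k$, and likewise $1/\mu_k\ge as_i$. Every pair is therefore nonnegative, and $\iota_m\ge0$.

\emph{Price competition.} Since $u_k\le s_k$, equation~\eqref{eq:ipp} gives $\iota_m\le0$, with equality if there are fewer than two strategic producers. Suppose there are at least two, and for each of them put $t_k=\gamma s_k$. Then $\sum_kt_k\le\gamma$, $t_k<\gamma$, $\varepsilon_k=\theta(1-t_k)$, and $\varepsilon_k-1=\theta(a-t_k)$, so
\[
(\theta-1)\zeta_k=\frac{at_k}{(1-t_k)(a-t_k)} .
\]
Let $D(t)=(1-t)(a-t)+at=a-t(1-t)$ and $D_k=D(t_k)>0$. Then
\[
\gamma u_k=\frac{t_k(1-t_k)(a-t_k)}{D_k},
\qquad
\gamma(s_k-u_k)=\frac{at_k^2}{D_k},
\qquad
\gamma\Pv_k=\frac{t_k(a-t_k)}{1-t_k}.
\]

\emph{Step 1: a bound for each pair.} Because $(\theta-\eta)s_i/\varepsilon_i=t_i/(1-t_i)$ and $u_0=s_0$, summing~\eqref{eq:ipp} gives
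\[
-\gamma\sum_i\IP_i=\sum_{i<k}\frac{a\,t_i^2t_k^2\,(2a-t_i-t_k)}{\gamma S\,D_iD_k}.
\]
Fix a pair and write $z=t_it_k$, $T=t_i+t_k\le a$, and $t_{ik}=T/2$. Since $S\ge u_i+u_k$, its term is at most $z/Q$, where
\[
Q=\frac{t_i(1-t_i)(a-t_i)D_k+t_k(1-t_k)(a-t_k)D_i}{a\,z\,(2a-T)} .
\]
Substitute $D(t)=a-t(1-t)$ and use the identities
\begin{align*}
t_i(1-t_i)(a-t_i)+t_k(1-t_k)(a-t_k)&=(a-T)T(1-T)+z(2a+2-3T),\\
t_i(1-t_i)\,t_k(1-t_k)&=z(1-T+z).
\end{align*}
This gives
\[
Q=\frac{(a-T)T(1-T)}{(2a-T)\,z}+\frac{2a+2-3T}{2a-T}-\frac{1-T+z}{a}.
\]
At given $T$, this expression decreases with $z$. It is therefore smallest when $t_i=t_k=t_{ik}$, where the definition of $Q$ gives $Q=(1-t_{ik})D(t_{ik})/(at_{ik})$. Hence
\begin{equation}
-\gamma\sum_i\IP_i\le\sum_{i<k}t_it_k\,H(t_{ik}),
\qquad
H(t)\equiv\frac{at}{(1-t)D(t)} .
\label{eq:H}
\end{equation}
For $t\le a/2$ we have $D(t)\ge a-\frac a2(1-t)=\frac a2(1+t)$. Since $t_{ik}\le a/2<1/2$,
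\begin{equation}
H(t_{ik})\le\frac{2t_{ik}}{1-t_{ik}^2}\le\frac43 .
\label{eq:H2}
\end{equation}

\emph{Step 2: the bounds in terms of pass-through.} For a strategic producer, let $e_k=a(1-s_k)$ and $T_{-k}=\sum_{i\ne k}t_i$. Then $T_{-k}\le e_k\le a-t_k$ and
\[
\rho_k=\frac{(1-t_k)(a-t_k)}{(1-t_k)(a-t_k)+t_ke_k}\ge1-t_k,
\]
while
\[
\frac{1-\rho_k}{2-\rho_k}=\frac{t_ke_k}{(1-t_k)(a-t_k)+2t_ke_k}\ge\frac{t_kT_{-k}}{(1+t_k)(a-t_k)} .
\]
Multiply each inequality by $\gamma\Pv_k$ and sum. The fringe adds nonnegative terms on the left, so
\begin{align*}
\gamma\sum_k\rho_k\Pv_k&\ge2\sum_{i<k}t_it_k,\\
\gamma\sum_k\frac{1-\rho_k}{2-\rho_k}\,\Pv_k&\ge\sum_{i<k}t_it_k\Bigl(\frac{t_i}{1-t_i^2}+\frac{t_k}{1-t_k^2}\Bigr)\ge\sum_{i<k}t_it_k\,\frac{2t_{ik}}{1-t_{ik}^2}.
\end{align*}
The last step uses the convexity of $t/(1-t^2)$ on $[0,1)$. Together with~\eqref{eq:H} and~\eqref{eq:H2}, the first line gives $-\iota_m\le2\bar\rho_m/3$. The second bounds $-\iota_m$ by the cost-weighted mean of $(1-\rho_k)/(2-\rho_k)$, which by concavity is at most $(1-\bar\rho_m)/(2-\bar\rho_m)$.

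\emph{Step 3: the bound in terms of elasticities.} Let
\[
V(t)=\frac{a-t}{(1-t)(\gamma-t)}=\frac1{1-t}\Bigl(1+\frac{a-\gamma}{\gamma-t}\Bigr).
\]
It is convex on $[0,\gamma)$, being a product of positive, nondecreasing, convex functions. Since $\gamma\Pv_k=t_k(\gamma-t_k)V(t_k)\ge t_kT_{-k}V(t_k)$,
\[
\gamma\sum_k\Pv_k\ge\sum_{i<k}t_it_k\bigl[V(t_i)+V(t_k)\bigr]\ge\sum_{i<k}2t_it_k\,V(t_{ik}).
\]
By~\eqref{eq:H}, $-\iota_m$ is at most the maximum over $0\le t\le\gamma/2$ of
\[
\frac{H(t)}{2V(t)}=\frac{a\,t(\gamma-t)}{2D(t)(a-t)} .
\]
On this interval the numerator increases and the denominator decreases, so the maximum is at $t=\gamma/2$. There $a-t=(\theta+\eta-2)/(2\theta)$ and $D(t)=(3\theta^2-4\theta+\eta^2)/(4\theta^2)$, which gives the stated constant. For a symmetric duopoly, \eqref{eq:H} and all the inequalities of this step are equalities.
\end{proof}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:main}]
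Take labor as the only input, Cobb--Douglas final demand, and one type of market in each industry. Any shares can be obtained by choosing the $A_k$ and the mass of the fringe. The equilibrium conditions determine in turn $p_n/w$, $w$, $y_n/E$, and $E$, so Assumption~\ref{ass:regular} holds. Industry $n$ pays $(1-f_n)\beta_nE$ to labor, so the choice of $\bm\beta$ gives the industries any positive weights. The set of attainable pairs $(\bar\rho,\iota)$ thus contains the convex hull of the pairs $(\bar\rho_m,\iota_m)$. A convex subset of the plane contains the interior of its closure. It therefore suffices to approach every extreme point of $\mathcal C_Q$ and $\mathcal C_P$ by single markets. Set $\eta=1$. A pure fringe gives $(1,0)$ under either conduct.

Under quantity competition, $J\ge2$ equal producers have $\zeta_k=1/(J-1)$, and Lemma~\ref{lem:private} gives
\[
\bar\rho_m=\frac{J}{J+\theta-1},
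\qquad
\iota_m=\frac{(J-2)(\theta-1)}{J(J+\theta-2)} .
\]
This pair tends to $(0,0)$ if $J=2$ and $\theta\to\infty$, and to $(0,1)$ if $\theta=J^2\to\infty$. These are the other two vertices of $\mathcal C_Q$.

Under price competition, $\gamma=a$ and $\rho_k=1-t_k$. A symmetric duopoly has $\bar\rho_m=1-a/2$ and
\[
-\iota_m=\frac{\theta-1}{3\theta-1}=\frac{a}{2+a}=\frac{1-\bar\rho_m}{2-\bar\rho_m}.
\]
As $\theta$ varies, this traces the curved boundary of $\mathcal C_P$ over $1/2<\rho<1$. The only extreme point outside the closure of that arc is $(0,0)$. In an asymmetric duopoly, $\Pv_k$ is proportional to $1/(1-t_k)$, so $\bar\rho_m\le2(1-t_1)$. This tends to zero as $a$ and $s_1$ tend to one, and then $\iota_m\to0$ by Proposition~\ref{prop:market}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:chains}]
As in \citet{BaqaeeFarhi2020}, we read the welfare change from the labor share $\Lambda=wL/E=\sum_n\beta_n\Psi_n$. Make all the innovations at once. Relative costs within each market are unchanged, and so are shares, markups, and the $f_n$. Industry prices satisfy $\dlog(\bm p/w)=\widetilde\Omega\,\dlog(\bm p/w)-\bm\alpha$, whose unique solution is $\dlog(\bm p/w)=-\bm1$. Hence $\dlog w=1$ and relative goods prices are unchanged. So are $\bm\beta$ and the composition of each industry's intermediate purchases, while $d\alpha_n=(1-\sigma_n)\alpha_n(1-\alpha_n)$.

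Differentiating~\eqref{eq:psi} gives $d\Psi_n=\sum_j\Omega_{nj}\,d\Psi_j+(1-f_n)(1-\Psi_n^M)\,d\alpha_n$, where $\Omega_{nj}=(1-f_n)\widetilde\Omega_{nj}$. Market clearing gives $\bm\lambda^\top=\bm\beta^\top(I-\Omega)^{-1}$, so
\[
E\,d\Lambda=\sum_nX_n(1-f_n)(1-\Psi_n^M)\,d\alpha_n=\sum_nwl_n(1-\sigma_n)\upsilon_n=-wL\chi .
\]
Thus $\dlog\Lambda=-\chi$, and $W=wL/\Lambda$ gives $\sum_idW_i=(1+\chi)E$. The terms $\T_i$ and $d\pi_i$ are those of the factor-augmenting innovations, so Lemma~\ref{lem:social} gives both formulas. The bounds carry over because $\sigma_n\ge0$ and $\upsilon_n<1$ imply $1+\chi>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
Since $\R=\bar\mu/(1+\iota)$, it suffices to make $\iota$ small with the required sign.

For Part~1, take a symmetric duopoly. Marginal revenue $p_i(1-1/\varepsilon_i)$ decreases with own output while it is positive and stays nonpositive afterward, so the first-order conditions still describe an equilibrium. Lemma~\ref{lem:private} and~\eqref{eq:pair} remain valid. For $\eta$ slightly below one, $0<1/\mu_i<as_k$, so $\iota$ is negative, and it tends to zero as $\eta\to1$.

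For Part~2, let $x=\log(p_2/p_1)$, $g(x)=1+\frac12\tanh(2Kx)$, and $\theta(x)=2+\delta g(x)$, where $K$ is a constant and $\delta>0$ is small. Define the shares and the price index by $s_1+s_2=1$ and
\[
\log\frac{s_1(x)}{s_2(x)}=\log3+\int_0^x\bigl(\theta(y)-1\bigr)\,dy,
\qquad
\log P=\log p_1+\int_0^xs_2(y)\,dy .
\]
Then $P$ is increasing and homogeneous of degree one, with elasticity of substitution $\theta(x)>\eta=2$. It is therefore the unit cost of a concave aggregator, and the goods are substitutes. The elasticities of demand and inverse demand are those of a CES market with $\theta=\theta(x)$. Under either conduct,
\[
\log\mu_i=\log2-\tfrac12\delta\,g(x)\bigl(1-s_i(x)\bigr)+O(\delta^2),
\]
where the remainder and its derivative are $O(\delta^2)$ uniformly in $x$. For small $\delta$, marginal revenue $p_i/\mu_i$ is thus strictly monotone in the producer's own action, so the first-order conditions are sufficient. The equilibrium condition $x=\log(\mc_2/\mc_1)+\log(\mu_2/\mu_1)$ is a contraction, so the equilibrium is unique. Choose costs so that $x=0$, where $s_1=3/4$, $g=1$, and $g'=K$. There
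\[
\frac{d}{dx}\log\frac{\mu_1}{\mu_2}=\delta B+O(\delta^2),
\qquad
B=\frac K4+\frac3{16}.
\]

A unit cost reduction gives $dx=1+O(\delta)$ if producer~1 makes it and $dx=-1+O(\delta)$ if producer~2 does. Summed over the two innovations, the rival's log price therefore changes by $-\delta B+O(\delta^2)$. Demand gives $\dlog y_2=-2\,\dlog p_2-\delta s_1\,dx$ and $\dlog y_1=-2\,\dlog p_1+\delta s_2\,dx$, so the rival's log output changes in total by $\delta(2B-1)+O(\delta^2)$. The envelope formulas in the proof of Lemma~\ref{lem:private}, with $\kappa=\delta/4+O(\delta^2)$ and $\varepsilon_i=2+O(\delta)$, give
\[
\frac{\IP_1+\IP_2}{Xs_1s_2}=
\begin{cases}
\frac14\delta^2(1-2B)+O(\delta^3)&\text{under quantity competition,}\\[2pt]
-\frac12\delta^2B+O(\delta^3)&\text{under price competition.}
\end{cases}
\]
For small $\delta$, the first expression is negative when $K=2$, and the second is positive when $K=-1$.
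\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $q_n$ be the unit cost of $G_n$. Marginal costs are $q_n/A_k$, so a market's shares, its profit share $f$, and $P/q_n$ depend only on its own productivities. Industry $n$ then enters the equilibrium conditions only through two numbers, $\hat p_n=p_n/q_n$ and its profit share $f_n$. It charges $\hat p_nq_n$ and spends $(1-f_n)X_n$ on its cost-minimizing bundle. The two numbers satisfy
\[
\hat p_n^{\,1-\eta}=\int(P/q_n)^{1-\eta}\,dm,
\qquad
f_n=\hat p_n^{\,\eta-1}\int(P/q_n)^{1-\eta}f\,dm,
\]
where the first equation reads $\log\hat p_n=\int\log(P/q_n)\,dm$ if $\eta=1$. By Assumption~\ref{ass:regular}, welfare is locally a continuously differentiable function of $(\log\hat p_n,f_n)_n$.

Let $\Delta\CS=\int d\CS$, and let $\Delta\Pi$ be the change in the total profit of the innovator's market at given $\xi$. Recall that $X=X_n(P/p_n)^{1-\eta}$. The derivatives of $\log\hat p_n$ and $f_n$ with respect to the mass of innovating markets, at zero, are then
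\[
-\frac{\Delta\CS}{X_n}
\qquad\text{and}\qquad
\frac{\Delta\Pi-(\eta-1)f_n\,\Delta\CS}{X_n}.
\]
Hence $\Delta W_i=b_n\,\Delta\Pi+v_n\,\Delta\CS$, with
\[
b_n=\frac1{X_n}\frac{\partial W}{\partial f_n},
\qquad
v_n=-\frac1{X_n}\frac{\partial W}{\partial\log\hat p_n}-(\eta-1)f_nb_n .
\]
Substituting $\Delta\Pi=\Delta\pi_i-\int\sum_{k\ne i}\phi_k\,d\CS$ gives~\eqref{eq:large}. With one industry that uses only labor, $W=X_n=L/[\hat p_n(1-f_n)]$, which gives the values stated in the text.

For Part~1, $\eta\le\varepsilon_k\le\theta$, so both terms of~\eqref{eq:phi} are nonnegative. The first is less than $s_k$, and the second is zero for the fringe. Under quantity competition, the second term of a strategic producer is $s_k\theta\kappa u_k$. This is less than $s_k$, because $\kappa s_k<1$ and $\mu_k>1$ imply $\theta\kappa s_k<1+(\theta-1)\kappa\mu_ks_k$. Under price competition it is $s_kt_k(a-t_k)/D_k$. This is at most $s_k/3$ if and only if $(a-t_k)(3t_k-1)\le t_k^2$. That inequality is clear for $t_k\le1/3$, and otherwise
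\[
(a-t_k)(3t_k-1)\le(1-t_k)(3t_k-1)=t_k^2-(2t_k-1)^2 .
\]
Summing over $k\ne i$ gives the bounds. To see that they are sharp, set $\eta=1$. With $J$ equal producers competing in quantities and $\theta=J^2\to\infty$, we have $\varepsilon_k\to\infty$ and $\theta\kappa u_k\to1$, so $\phi_k/s_k\to2$. With two equal rivals competing in prices, $s_i\to0$, and $\theta\to\infty$, we have $a\to1$ and $t_k\to1/2$, so $\phi_k/s_k\to4/3$.

For Part~2, write $\phi_k$ as a function of the share, under quantity and price competition respectively:
\[
\phi=\kappa\eta\,s(1-s)+\theta\kappa\,s(a-\kappa s)\,\frac{s}{a+(\theta-2)\kappa s},
\qquad
\gamma\phi=\frac{t(\gamma-t)}{1-t}+t(a-t)\,\frac{t}{a-t(1-t)} .
\]
Let $s_i>s_k$. Since $s_i+s_k\le1$, we have $s_i(c-s_i)\ge s_k(c-s_k)$ for every $c\ge1$. Each of $s(1-s)$, $s(a-\kappa s)$, $t(\gamma-t)$, $t(a-t)$, and $t(1-t)$ is a positive multiple of such a function, so each is weakly larger for $i$. The remaining factors, $s/[a+(\theta-2)\kappa s]$, $1/(1-t)$, and $t$, are positive and strictly increasing. Hence $\phi_i>\phi_k$.
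\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:policy}]
Let the given equilibrium have the rate $\varsigma_0$ and total R\&D $r_0\in(0,1)$. Multiply every $r_k$ by $g\in(0,1/r_0)$. Every $Z_k$ is then multiplied by $z=g^{\nu(1+\psi)}$, and the factors left for production by $\ell=(1-gr_0)/(1-r_0)$. As in Lemma~\ref{lem:social}, production is in equilibrium with the same goods prices, shares, and markups, with factor prices multiplied by $z$ and quantities of goods by $z\ell$. In particular, $\iota$ and $\bar\rho$ are unchanged.

Suppose producer $k$ now deviates to $gr_k'$. Marginal costs in its market are those that followed the deviation $r_k'$ in the original equilibrium, so its profit is $z\ell$ times the profit from that deviation. Its R\&D cost is multiplied by $zg(1-\varsigma)/(1-\varsigma_0)$. If $1-\varsigma=(1-\varsigma_0)\ell/g$, its whole payoff function is multiplied by $z\ell$, and the scaled profile is an equilibrium. As $g$ ranges over $(0,1/r_0)$, this rate takes each value below one exactly once.

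With $r=gr_0$, welfare is proportional to $r^{\nu(1+\psi)}(1-r)$, which has its unique maximum where $r/(1-r)=\nu(1+\psi)$. The first-order condition for R\&D is $\nu\,d\pi_k=(1-\varsigma)\,r_k\,\bm w^\top\bm L$. Summing it and using $\sum_kd\pi_k=(1+\iota)(1-r)\,\bm w^\top\bm L$ gives
\[
\frac{r}{1-r}=\frac{\nu(1+\iota)}{1-\varsigma}.
\]
The two conditions agree exactly at $\varsigma^*$. When $\psi=0$, $\varsigma^*=-\iota$, and the bounds follow because $(\bar\rho,\iota)$ lies in $\mathcal C_Q$ or $\mathcal C_P$.
\end{proof}

\end{document}
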